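\documentclass[10pt]{llncs}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\zo}{\{0,1\}}
\newcommand{\zon}{\zo^n}
\newcommand{\dep}{{\rm dep}}
\newcommand{\code}[1]{\langle #1 \rangle}

\title{Impossibility of independence amplification: a proof without extractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Zimand proved that computable functions cannot lower the dependency
$\dep(x,y)=\max\{C(x)-C(x\mid y),\,C(y)-C(y\mid x)\}$ of two $n$-bit
strings from $\alpha$ to $\alpha-\log n-3\log\alpha$ while keeping both
outputs nontrivial. Here $C$ is Kolmogorov complexity. His proof goes
through a Kolmogorov extractor, obtained by the probabilistic method.
We give a short direct proof, which uses one enumeration and two
applications of the pigeonhole principle. It yields the same bound under
weaker hypotheses.
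\end{abstract}

\section{Introduction}

Two defective sources of randomness are more useful than one, provided
that they are close to independent. For finite strings, with randomness
measured by Kolmogorov complexity, this is well understood. Vereshchagin
and Vyugin~\cite{vv} showed how little can be extracted from a single
string. Fortnow et al.~\cite{fhpvw} extracted complexity from several
independent strings, and Zimand~\cite{zim09,zim10} from two strings $x,y$
of bounded dependency. In the latter case the output falls short of full
complexity by about $\dep(x,y)$ bits, and this loss is unavoidable.

One may therefore try to first replace $x$ and $y$ by two strings
$f_1(x,y)$ and $f_2(x,y)$ that are less dependent. This is called
\emph{independence amplification}. The main theorem of~\cite{zim10} says
that computable $f_1$ and $f_2$ cannot achieve it, except by producing
outputs of low complexity.

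The proof in~\cite{zim10} has several layers. Chernoff bounds and a union
bound show that ``rainbow balanced'' tables exist. An analysis of the bad
columns of such a table shows that it is a Kolmogorov extractor with
optimal parameters. Finally, an amplifier followed by this extractor would
violate the limit on extraction from dependent strings. The
survey~\cite{zim11} also derives the theorem from Kolmogorov extractors,
and we know of no earlier proof that avoids them.

We show that none of these layers is needed. Given $f_1$ and $f_2$, we
directly exhibit an input on which they fail.
\smallskip

\emph{Result 1} (informal; the precise form is Theorem~\ref{t:pair}).
For all computable $f_1,f_2$ there are $n$-bit strings $x,y$ with
dependency at most $\alpha$ and complexity at least $n-\alpha$ whose
outputs $u,v$ have dependency at least $\min\{\alpha,C(u),C(v)\}-O(\log n)$.
\smallskip

The error term is explicit, and substituting the parameters
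of~\cite{zim10} gives the theorem of that paper.
\smallskip

\emph{Result 2} (informal; the precise form is Theorem~\ref{t:main}).
For every large $n$, computable functions cannot lower dependency from
$\alpha$ to $\beta=\alpha-\log n-3\log\alpha$ while keeping the complexity
of both outputs at least $\beta+4\log n$.
\smallskip

In~\cite{zim10} the outputs must have complexity at least
$\beta+8\log n$, and $\alpha\le n/2-5\log n$ is assumed. We need only
$\alpha\le n$. The extractor of~\cite{zim10} is of interest in its own
right; we neither use it nor reprove it.
\smallskip

\emph{Origin of the ideas.} We combine two known devices. The first is to
take the most popular value of a function: it is cheap to describe, and it
has so many preimages that one of them is complex. This is how the limits
on extraction are proved in~\cite{zim10}; see also~\cite{vv}. The second
is that the final state of an enumeration and the time needed to reach it
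can be computed from each other. This underlies Chaitin's number
$\Omega$~\cite{cha} and Shen's non-stochastic strings~\cite{she}. The
related fact that a slow shortest program reveals a large time bound
belongs to the theory of logical depth~\cite{ben}. Vereshchagin and
Shen~\cite{vs} survey these topics. Our contribution is to make the output
$v$ itself the final state of an enumeration. This lets us apply the first
device to shortest programs for $u$, although these are not computable.

\section{Preliminaries}

Logarithms are binary. We fix a universal machine $U$ and write $C(x)$ and
$C(x\mid y)$ for plain and conditional Kolmogorov complexity
(see~\cite{lv}). We also fix a natural number $c$ such that, for all
strings $x$ and $y$,
\begin{equation}\label{e:c}
C(x)\le |x|+c \qquad\text{and}\qquad C(x\mid y)\le C(x)+c .
\end{equation}
For each $y$ and each integer $k\ge0$, fewer than $2^k$ strings $x$ have
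$C(x\mid y)<k$.

The \emph{time} of a halting program $p$ is the larger of $|p|$ and the
number of steps that $U$ makes on $p$. Thus, given $T$, one can compute
the finite list of programs of time at most $T$, with their outputs.

We write $\code{m}$ for a computable prefix-free code of the positive
integer $m$, of length $\log m+(1+o(1))\log\log m$; Elias's
$\omega$-code~\cite{eli} is one such code. The cost of transmitting two
integers $n$ and $\alpha$ is then
\[
h(n,\alpha)=|\code{n}|+|\code{\alpha}| .
\]

Throughout, $f_1$ and $f_2$ are computable functions that map each pair of
strings of equal length to a string. Constants in $O(1)$ depend only on
$U$, $f_1$ and $f_2$.

\subsection{Dependency}

We use Definition~1 of~\cite{zim10}.

\begin{definition}
$\dep(x,y)=\max\{C(x)-C(x\mid y),\ C(y)-C(y\mid x)\}$.
\end{definition}

By~(\ref{e:c}), $\dep(x,y)\ge -c$ for all $x$ and $y$.

\section{An input whose outputs are dependent}

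\subsection{Proof overview}

Only about a $2^{-\alpha}$ fraction of all inputs are too dependent or too
simple. Fix a value $v$ of $f_2$ whose preimages contain no more than this
share of bad inputs. Color each preimage by roughly the first $\alpha$
bits of a shortest program for its output $u$ under $f_1$. The most
popular color then contains a good input. If this color could be computed
from $v$, then knowing $v$ would save about $\alpha$ bits in describing
$u$, and we would be done.

Shortest programs cannot be computed, so we search for them only up to a
time $T$. We choose $v$ and $T$ so that $v$ determines $T$, and every time
$t\ge T$ determines $v$. If $u$ has a shortest program of time at most
$T$, the argument above works. If it does not, then the time of a shortest
program for $u$ determines $v$. In both cases $u$ and $v$ are dependent.

\subsection{Construction of the input}

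\begin{theorem}\label{t:pair}
For all integers $n$ and $\alpha$ with $c+2\le\alpha\le n$ there are
$x,y\in\zon$ with
\begin{equation}\label{e:input}
\dep(x,y)\le\alpha,\qquad C(x)\ge n-\alpha,\qquad C(y)\ge n-\alpha,
\end{equation}
such that $u=f_1(x,y)$ and $v=f_2(x,y)$ satisfy
\[
\dep(u,v)\ \ge\ \min\{\alpha,\ C(u),\ C(v)-\log n\}-h(n,\alpha)-O(1).
\]
\end{theorem}

\begin{proof}
Put $b=\alpha-c-2$, $\varepsilon=2^{-b-1}$ and $h=h(n,\alpha)$. All
algorithms below are given $n$ and $\alpha$.

Call a pair $(x,y)\in\zon\times\zon$ \emph{bad} if $C(x\mid y)$ or
$C(y\mid x)$ is less than $n-\alpha+c$, and \emph{good} otherwise.
By~(\ref{e:c}), good pairs satisfy~(\ref{e:input}). The number of bad
pairs is less than $2\cdot 2^n\cdot 2^{n-\alpha+c}=\varepsilon 2^{2n}$.
Fix an algorithm that enumerates them.
\smallskip

\emph{Choice of $v$.} Order the values of $f_2$ on $\zon\times\zon$
lexicographically. Say that a value is \emph{spoiled at time $t$} if at
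least an $\varepsilon$ fraction of its preimages have been enumerated as
bad within $t$ steps. This is decidable, and a spoiled value stays
spoiled. The sets of preimages partition $\zon\times\zon$, so some value
is never spoiled. Let $v$ be the first such value, and let $T\ge0$ be the
least time at which all values before $v$ are spoiled. Then:
\begin{itemize}
\item[(a)] $T$ can be computed from $v$, by running the enumeration until
all values before $v$ are spoiled;
\item[(b)] $v$ can be computed from any $t\ge T$, as the first value that
is not spoiled at time $t$.
\end{itemize}

\emph{Choice of $(x,y)$.} For each preimage $(x,y)$ of $v$, let $p(x,y)$
be the shortest program of time at most $T$ that prints $f_1(x,y)$, or the
empty string if there is none. The \emph{color} of $(x,y)$ is the string
formed by the first $b$ bits of $p(x,y)$, or all of $p(x,y)$ if it is
shorter. Let $q$ be the most popular color. Ties are broken
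lexicographically in both definitions. By~(a), $q$ can be computed
from $v$.

There are fewer than $2^{b+1}=1/\varepsilon$ colors, so at least an
$\varepsilon$ fraction of the preimages of $v$ have color $q$. Since $v$
is never spoiled, less than an $\varepsilon$ fraction are bad. Hence some
good preimage $(x,y)$ has color $q$. Fix it, and let $u=f_1(x,y)$.
\smallskip

\emph{Case 1: some program of length $C(u)$ and time at most $T$ prints
$u$.} Then $p(x,y)$ prints $u$ and has length $C(u)$. Write $p(x,y)=qr$,
where $|r|=\max\{C(u)-b,\,0\}$. Given $v$, the string
$\code{n}\code{\alpha}r$ describes $u$: compute $q$ and run $qr$.
Therefore $C(u\mid v)\le h+|r|+O(1)$, that is,
\[
C(u)-C(u\mid v)\ \ge\ \min\{b,\,C(u)\}-h-O(1).
\]

\emph{Case 2: there is no such program.} Given $u$ and the number $C(u)$,
run all programs of length $C(u)$ in parallel until one prints $u$. Its
time exceeds $T$, so by~(b) we obtain $v$. Thus, given $u$, the string
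$\code{n}\code{\alpha}$ followed by $C(u)$ in binary describes $v$. Since
$u$ is computable from $xy$, we have $C(u)\le 2n+O(1)$. Therefore
$C(v\mid u)\le h+\log n+O(1)$, that is,
\[
C(v)-C(v\mid u)\ \ge\ C(v)-\log n-h-O(1).
\]
As $b=\alpha-O(1)$, the claimed bound holds in both cases.\qed
\end{proof}

\section{Impossibility of independence amplification}

Zimand~\cite[Section~5]{zim10} formalizes amplification as the following
task for $f_1,f_2:\zon\times\zon\to\zo^{l(n)}$. The second requirement
excludes outputs that are independent merely because they are simple.
\medskip

\noindent\fbox{\parbox{0.96\textwidth}{
\textsc{Dependency reduction task} with parameters
$\alpha(n),\beta(n),s(n),l(n),a$.
\smallskip

Whenever $x,y\in\zon$ have $\dep(x,y)\le\alpha(n)$ and
$C(x),C(y)\ge s(n)$, the outputs $u=f_1(x,y)$ and $v=f_2(x,y)$ must
satisfy
\begin{enumerate}
\item $\dep(u,v)\le\beta(n)$, and
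\item $C(u),C(v)\ge\beta(n)+a\log n$.
\end{enumerate}}}
\medskip

\begin{theorem}\label{t:main}
Let $c+2\le\alpha(n)\le n$ and $\beta(n)=\alpha(n)-\log n-3\log\alpha(n)$.
Let $s(n)\le n-\alpha(n)$, let $a\ge4$, and let $l(n)$ be arbitrary. Then
any computable $f_1,f_2$ fail the dependency reduction task at every
sufficiently large $n$.
\end{theorem}

\begin{proof}
Write $\alpha=\alpha(n)$ and $\beta=\beta(n)$. Theorem~\ref{t:pair},
applied to $n$ and $\lfloor\alpha\rfloor$, gives an input to which the
task applies. Suppose that its outputs $u,v$ meet both requirements, and
put $h=h(n,\lfloor\alpha\rfloor)$. By requirement~2, both $C(u)$ and
$C(v)-\log n$ are at least $\beta+3\log n$. Hence
\[
\beta\ \ge\ \dep(u,v)\ \ge\ \min\{\alpha,\ \beta+3\log n\}-h-O(1),
\]
which gives
\begin{equation}\label{e:h}
h\ \ge\ \min\{\log n+3\log\alpha,\ 3\log n\}-O(1).
\end{equation}
On the other hand, $\beta\ge\dep(u,v)\ge-c$ forces $\alpha\ge\log n-c$.
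So $\alpha$ grows with $n$, and $\log\log n\le\log\alpha+O(1)$.
Consequently
\[
h\ \le\ \log n+(1+o(1))(\log\log n+\log\alpha)
 \ \le\ \log n+(2+o(1))\log\alpha .
\]
Since $\alpha\le n$, the middle expression is also at most
$(2+o(1))\log n$. These two bounds contradict~(\ref{e:h}) when $n$ is
large.\qed
\end{proof}

The theorem of~\cite{zim10} is the special case in which $a=8$,
$\alpha(n)\le n/2-5\log n$, $s(n)\le n-\alpha(n)-2\log n-O(1)$ and
$l(n)\ge\beta(n)+8\log n$. None of our parameters has to be computable.

The condition $\alpha(n)\ge c+2$ is not stated in~\cite{zim10}. It serves
only to keep the task from being vacuous, since for a smaller constant
there may be no input to which the task applies, depending on $U$. If
$1\le\alpha(n)<c+2$ and there is such an input, then it violates
requirement~1 for large $n$, because $\beta(n)<-c$.

\begin{remark}
Suppose that $\alpha(n)$ is a computable integer-valued function and that
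$l$ is injective, for example $l(n)=n$. Then the length of either output
determines $n$ and $\alpha(n)$. The prefix $\code{n}\code{\alpha}$ can be
dropped from both descriptions in the proof of Theorem~\ref{t:pair}, and
the term $h(n,\alpha)$ disappears. In this setting, functions whose outputs
have complexity at least $\alpha(n)+\log n$ cannot lower the dependency
below $\alpha(n)-O(1)$.
\end{remark}

\end{document}
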